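# Projective systems coupled to discrete Painlevé equations: classification in the Gambier approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the couplings of a discrete projective system to a discrete Painlevé equation whose singularities are confined and whose cyclic patterns stay bounded. The Painlevé equation, the dimension of the system and the degree of its coefficients are arbitrary. Up to gauge, these couplings correspond bijectively to classes of vector bundles on the space of initial conditions that satisfy an explicit semistability condition. For a Riccati mapping coupled to a generic equation, the classification is also obtained with no restriction on the cyclic patterns. We deduce that every generic discrete Painlevé equation has irreducible third order extensions with arbitrarily many essential parameters and quadratic degree growth.

## 1. Introduction

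A linearisable equation can lose its good singularity structure when its coefficients depend on the solution of another equation. The singularities of the coefficients then move with the initial data, and they have to be controlled. Gambier [1] did this for two Riccati equations in cascade. Chazy [2] went one order higher with the system

$$w''=6w^2+z,\qquad y'=\frac{1-k^2}{4}\,y^2+w+\gamma(z).\tag{1.1}$$

He found that for some integers $k$ the coefficient $\gamma$ must itself solve an equation of Painlevé type.

Lafortune, Grammaticos and Ramani [3,4] posed the discrete problem, with singularity confinement [5] as the criterion. They drove a homographic mapping by a solution $x_n$ of one of six discrete forms of $\mathrm P_{\rm I}$ and $\mathrm P_{\rm II}$, taking the coefficients linear in $x_n$. They worked out the constraints case by case. For d-$\mathrm P_{\rm II}$ the constraints were linearisable, while for d-$\mathrm P_{\rm I}$ some were again of Painlevé type. More recently, Willox, Mase, Ramani and Grammaticos [6,7] studied further couplings and observed that the fastest degree growth goes with unconfined singularities. To our knowledge there is no classification beyond such individual cases.

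Here we treat the general problem. Let $(u_n,v_n)$, $n\in\mathbb Z$, be the general solution of any discrete Painlevé equation. A *coupling* is a discrete projective system [8]

$$y_{n+1}=M_n(u_n,v_n)\,y_n,\qquad y_n\in\mathbb P^{N-1},\tag{1.2}$$

where $M_n$ is an $N\times N$ matrix of polynomials with $\det M_n\not\equiv0$. We ask only that the degree of $M_n$ be bounded in $n$. The dependence of its coefficients on $n$ is free. The problem of [3,4] is the case $N=2$ with $M_n$ of degree one in a single variable.

We shall show that the confinement constraints are solved by vector bundles on the surface of initial conditions, and determine which bundles occur. The geometric tools are known. Stability for a nef anticanonical class was studied by Kuleshov [9]. Our use of Bogomolov's inequality adapts the argument for suitable polarisations on elliptic surfaces [10]. Painlevé dynamics on moduli spaces of sheaves, and their relation to Lax pairs, are due to Okounkov and Rains [11,12].

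In Section 2 we attach a bundle to each confining coupling, and in Section 3 we obtain the classification (Theorem 1). Section 4 is devoted to third order systems (Theorems 2 and 3) and ends with an explicit example. Section 5 deals with degree growth (Theorem 4).

## 2. Singularities of a coupled projective system

In Sakai's theory [13,14] a discrete Painlevé equation is a chain of isomorphisms between complex rational surfaces. We use the chain to identify all of them with one surface $X$, whose points are the solutions. We need only the following two properties, which may be taken as the definition of the equations considered.

(a) Each map $(u_n,v_n):X\to\mathbb P^1\times\mathbb P^1$ is a composition of eight blow-ups. The class $\delta=-K_X$ contains an effective divisor $D$, and $\delta\cdot D_i=0$ for every component $D_i$ of $D$.

(b) The two rulings and the eight exceptional classes at time $n$ form a basis of $\operatorname{Pic}X$. This basis is the image of the one at time $0$ under $\sigma^n$, where $\sigma$ is an isometry fixing $\delta$. Some power $\sigma^r$ is a translation:

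$$\sigma^r\xi=\xi+(\xi\cdot\delta)\alpha-\Big(\xi\cdot\alpha+\tfrac12\alpha^2(\xi\cdot\delta)\Big)\delta,\qquad \alpha\cdot\delta=0,\quad\alpha^2<0.\tag{2.1}$$

The class $\delta$ is nef and $\delta^2=0$. The intersection form on $\delta^\perp/\mathbb Z\delta$ is even and negative definite. For $n=jr+i$ with $0\le i<r$, iteration of (2.1) gives

$$\eta\cdot\sigma^n\xi=\tfrac12|\alpha^2|\,j^2(\eta\cdot\delta)(\xi\cdot\delta)+j\big[(\xi\cdot\delta)(\eta\cdot\alpha)-(\eta\cdot\delta)(\sigma^i\xi\cdot\alpha)\big]+\eta\cdot\sigma^i\xi.\tag{2.2}$$

An irreducible curve $Z\subset X$ is a one-parameter family of solutions. We call it *movable* if $Z\cdot\delta>0$ and *fixed* if $Z\cdot\delta=0$. For d-$\mathrm P_{\rm II}$, the solutions showing the pattern $\{1,\infty,-1\}$ at a given time form a movable curve, while the cyclic patterns lie on the components of $D$.

We must measure curves in the coordinates of time $n$. The surfaces obtained from $\mathbb P^1\times\mathbb P^1$ by eight successive blow-ups, infinitely near points allowed, are the fibres of one smooth projective family. Fix an integer combination of the ten basis classes that is relatively ample on this family. At time $n$ it gives an ample class $A_n=\sigma^nA_0$ on $X$. Put $\mu=A_n\cdot\delta>0$.

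For each $\xi\in\operatorname{Pic}X$ there is a constant $c$ such that $cA_n\pm\sigma^n\xi$ is ample for all $n$. Hence

$$|S\cdot\sigma^n\xi|\le c\,S\cdot A_n\qquad\text{for all effective divisors }S\text{ and all }n.\tag{2.3}$$

We call a sequence of effective divisors $S_n$ *bounded* if $S_n\cdot A_n$ is bounded. Three facts follow from (2.2) and (2.3).

(i) If $(S_n)$ is bounded, so are the shifted sequences $(S_{n\pm1})$. The classes $\sigma^{-n}Z$, with $Z$ a component of $S_n$, lie in a finite set.

(ii) If $(S_n)$ is bounded, there is an integer $\rho$ such that $S_m$ and $S_n$ have no common movable component when $|m-n|>\rho$. Indeed, for a movable component $Z$ of $S_n$, the number $Z\cdot A_m=\sigma^{-n}Z\cdot A_{m-n}$ tends to infinity with $|m-n|$. By (i) it does so uniformly.

(iii) A fixed curve satisfies $Z\cdot\alpha=0$, because $Z\cdot A_n>0$ for both signs of $n$. Therefore $Z\cdot A_n$ is periodic in $n$.

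Now let $M$ be an invertible matrix over $\mathcal K=\mathbb C(X)$, taken up to a scalar factor. Given a curve $Z$, rescale $M$ so that its entries are regular along $Z$ and do not all vanish there. Let $\ell_Z(M)$ be the order of vanishing of $\det M$ along $Z$, and put

$$S(M)=\sum_Z\ell_Z(M)\,Z.$$

The components of $S(M)$ are the curves on which $y\mapsto My$ loses a degree of freedom. We call them *singular* for $M$. Multiplication of matrices and Cramer's rule give

$$S(MM')\le S(M)+S(M'),\qquad S(M^{-1})\le(N-1)S(M).\tag{2.4}$$

Write $M$ with coprime entries of bidegree $(a,b)$ in $(u_n,v_n)$, and put $\deg_nM=a+b$. Let $H_n$ be the sum of the two rulings at time $n$. The pull-back to $X$ of the curve $\det M=0$ exceeds $S(M)$ by an effective exceptional divisor. Thus

$$N\deg_nM=S(M)\cdot H_n,\qquad S(M)\cdot A_n\le\text{const}\cdot\deg_nM.\tag{2.5}$$

Consequently $\deg_nM_n$ is bounded exactly when the sequence $S(M_n)$ is bounded.

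Put $M_{m,n}=M_{m-1}\cdots M_n$ for $m\ge n$, and $M_{n,m}=M_{m,n}^{-1}$. By (ii), a movable curve is singular for only finitely many $M_n$. We use two notions of confinement.

- The coupling is **confining** if $\ell_Z(M_{m,n})=0$ for every movable curve $Z$ and all $n\ll0\ll m$. This is the requirement of [3,4] that the lost freedom be recovered, with no prescribed length for the pattern.
- It is **strictly confining** if, in addition, the fixed parts of the divisors $S(M_{n,0})$ form a bounded sequence. This excludes the growing exponents of anticonfined patterns [6].

A *gauge* is a change $y_n\to G_ny_n$ with $\deg_nG_n$ bounded. For a *loose gauge* we require only that each movable curve be singular for finitely many $G_n$. Two vector bundles $E,E'$ on $X$ are *equivalent* if $E'\cong E\otimes L$ outside finitely many fixed curves, for some line bundle $L$.

A *frame* of a rank $N$ bundle $E$ is an isomorphism $\Psi$ from $\mathcal K^N$ to the generic fibre of $E$. Its divisor $S(\Psi)$ is defined as above, using local bases of $E$. We call a sequence of frames bounded if $S(\Psi_n)$ is bounded.

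Let the coupling be confining and put $\Psi_n=M_{0,n}$, so that

$$M_n=\Psi_{n+1}^{-1}\Psi_n.\tag{2.6}$$

For a movable curve $Z$ with local ring $\mathcal O_Z$, consider the lattice $\Psi_n\mathcal O_Z^N\subset\mathcal K^N$, up to a scalar factor. It changes from $n$ to $n+1$ only when $Z$ is singular for $M_n$. Confinement says that it has the same value $\Lambda_Z$ for $n\ll0$ and for $n\gg0$.

Suppose that it differs from $\Lambda_Z$ at time $n$. Then $Z$ is singular for some $M_j$ with $j<n$, and so for none with $j\ge n+\rho$. Hence $\Lambda_Z=\Psi_{n+\rho}\mathcal O_Z^N$, and $Z$ is singular for one of $M_n,\dots,M_{n+\rho-1}$. Taking $n=0$, we see that $\Lambda_Z=\mathcal O_Z^N$ with finitely many exceptions.

Choose representatives for these exceptions, and set $\Lambda_Z=\mathcal O_Z^N$ on the fixed curves. The vectors of $\mathcal K^N$ lying locally in all the $\Lambda_Z$ form a reflexive sheaf. On a smooth surface this is a vector bundle $E$, which we call *the bundle of the coupling*. Regarding the $\Psi_n$ as frames of $E$, we have shown that

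$$\text{movable part of }S(\Psi_n)\ \le\ S(M_n)+\dots+S(M_{n+\rho-1}).\tag{2.7}$$

The movable parts are thus bounded. By (2.4) and (iii), the fixed part of $S(\Psi_n)$ has degree $O(|n|)$, and it is bounded if the coupling is strictly confining.

Conversely, take bounded frames $\Psi_n$ of any bundle $E$ and define $M_n$ by (2.6). By (2.4), (i) and (ii), this is a strictly confining coupling. Along a movable curve, the lattice of $E$ is proportional to $\Psi_n\mathcal O_Z^N$ for large $|n|$. So the bundle of this coupling is equivalent to $E$.

A gauge, loose or not, replaces $\Psi_n$ by $\Psi_nG_n^{-1}$ and leaves the class of $E$ unchanged. Suppose, on the other hand, that two confining couplings have equivalent bundles. We may regard their frames $\Psi_n,\Psi_n'$ as frames of the same $E$. This changes $S(\Psi_n')$ by at most a combination of fixed curves independent of $n$. Then $G_n=(\Psi_n')^{-1}\Psi_n$ is a loose gauge between the couplings, and it is a gauge if both are strictly confining. We have obtained the following.

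**Proposition.** *The class of $E$ is a complete invariant of confining couplings under loose gauge, and of strictly confining couplings under gauge. A bundle comes from a strictly confining coupling if and only if it has a bounded sequence of frames.*

## 3. Confining couplings as semistable bundles

Which bundles have bounded frames? Every bundle has some frame at each time, but its degree will in general grow with $n$. To state the obstruction, let $E$ be torsion-free of rank $N$. For a subsheaf $F$ of rank $f$ with $0<f<N$, put

$$\nu(F)=\frac{c_1(F)}{f}-\frac{c_1(E)}{N}.$$

We say that $E$ is

- **semistable** if $\nu(F)\cdot\delta\le0$ for all such $F$;
- **stable** if $\nu(F)\cdot\delta<0$ for all such $F$;
- **balanced** if it is semistable and $\nu(F)\cdot\alpha=0$ whenever $\nu(F)\cdot\delta=0$.

A stable bundle is balanced. By (iii), all three properties depend only on the equivalence class of $E$. We also use the discriminant $\Delta(E)=2Nc_2-(N-1)c_1^2$, which is unchanged by tensoring with a line bundle.

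We begin with the necessary condition. After removal of common factors, a frame $\Psi$ becomes an injection $L^{\oplus N}\to E$, where $L$ is a line bundle and $c_1(E)=NL+S(\Psi)$. Let $F'=F\cap L^{\oplus N}$, and let $A$ be ample. Then $c_1(F')\cdot A\le fL\cdot A$. The quotient $F/F'$ embeds in the torsion sheaf $E/L^{\oplus N}$, whose first Chern class is $S(\Psi)$. Hence

$$\nu(F)\cdot A\le S(\Psi)\cdot A.\tag{3.1}$$

Apply this to $\Psi_n$ and $A_n$, and compare with (2.2). For a confining coupling the right-hand side is $O(|n|)$. The quadratic term in (2.2) then forces $\nu(F)\cdot\delta\le0$, so $E$ is semistable. For a strictly confining coupling the right-hand side is bounded. If $\nu(F)\cdot\delta=0$, the linear term must then vanish, because $n$ takes both signs. So $E$ is balanced.

For the converse we need an estimate that is uniform in time. Let $E$ first be a stable torsion-free sheaf. We claim that

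$$\nu(F)\cdot A_n\le\tfrac12\,\mu\,\Delta(E)\qquad\text{for all }F\text{ and all }n.\tag{3.2}$$

We use Bogomolov's inequality: a torsion-free sheaf that is slope semistable for an ample class has $\Delta\ge0$ [15, Theorem 3.4.1]. It proves (3.2) when $E$ is slope semistable for $A_n$.

Otherwise let $Q_1,\dots,Q_s$ be the Harder–Narasimhan factors of $E$ for $A_n$, with ranks $r_i$. Put

$$\nu_i=\frac{c_1(Q_i)}{r_i}-\frac{c_1(E)}N,\qquad a_i=\nu_i\cdot A_n,\qquad b_i=\nu_i\cdot\delta.$$

Then $a_1>\dots>a_s$ and $a_s<0$, and $a_1$ is the largest value of $\nu(F)\cdot A_n$. Additivity of the Chern character and Bogomolov's inequality give

$$\frac{\Delta(E)}N=\sum_i\frac{\Delta(Q_i)}{r_i}-\sum_ir_i\nu_i^2\ \ge\ -\sum_ir_i\nu_i^2.\tag{3.3}$$

The class $\nu_i-(a_i/\mu)\delta$ is orthogonal to $A_n$. By the Hodge index theorem its square is nonpositive, which means $\nu_i^2\le2a_ib_i/\mu$.

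The partial sums $B_j=\sum_{i\le j}r_ib_i$ lie in $\frac1N\mathbb Z$. We have $B_s=0$, and stability gives $B_j\le-1/N$ for $j<s$. Summing by parts,

$$\sum_ir_i\nu_i^2\le\frac2\mu\sum_{j<s}B_j(a_j-a_{j+1})\le-\frac{2}{\mu N}(a_1-a_s).$$

Together with (3.3) this yields $a_1\le a_1-a_s\le\mu\Delta(E)/2$, which proves (3.2).

Next let $E$ be balanced. Take a filtration of maximal length by saturated subsheaves with $\nu\cdot\delta=0$. Its factors $Q$ are torsion-free and stable. For each of them, $c_1(Q)/\operatorname{rk}Q-c_1(E)/N$ is orthogonal to both $\delta$ and $\alpha$. By (2.2), its product with $A_n$ is bounded. Any subsheaf of $E$ is filtered by subsheaves of these factors. Applying (3.2) to the factors, we find

$$\nu(F)\cdot A_n\le\text{const}\qquad\text{for all }F\subset E\text{ and all }n.\tag{3.4}$$

It remains to produce frames. We allow the bundle to vary, since this will be needed in Section 4.

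**Lemma 1.** *Let $E_n$ be bundles of rank $N$ with the same discriminant. Suppose that $\nu(F)\cdot A_n\le\mathrm{const}$ for all $F\subset E_n$ and all $n$. Then there are frames $\Psi_n$ of $E_n$ with $S(\Psi_n)$ bounded.*

*Proof.* Choose $L_n$ so that the coordinates of $c_1(E_n\otimes L_n)$ in the basis of time $n$ lie in $[0,N)$. Through the blow-ups of time $n$, regard $E_n\otimes L_n$ as a bundle on a fibre of the family used to define $A_n$. These bundles have finitely many Hilbert polynomials, and their maximal slopes are bounded above.

We now use the boundedness theorem [15, Theorem 3.3.7]. On the fibres of a polarised projective morphism of finite type, the pure sheaves with a given Hilbert polynomial and with maximal slope bounded above form a bounded family.

Hence, for all $k\ge k_0$ with $k_0$ independent of $n$, the bundle $E_n\otimes L_n(kA_n)$ is globally generated and has no higher cohomology. Fix $k$ and absorb $kA_n$ into $L_n$. Choose $N$ sections independent at the generic point. They form a frame $\Psi_n$, and $S(\Psi_n)$ is contained in the divisor of their determinant. That divisor has class $c_1(E_n\otimes L_n)$, whose product with $A_n$ is bounded. ∎

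By (3.4) and Lemma 1, every balanced bundle has bounded frames.

Finally we identify the couplings that break into smaller ones. Call a coupling *reducible* if, after a gauge, all the $M_n$ preserve one coordinate subspace $\mathcal K^f$ with $0<f<N$. For $N=2$ this means that the Riccati mapping becomes a linear one.

For a reducible strictly confining coupling, the space $\Psi_n(\mathcal K^f)$ is independent of $n$. It defines a saturated subsheaf $F\subset E$. In the notation leading to (3.1), $F$ contains $L^{\oplus f}$, so

$$\nu(F)\cdot A_n\ge-S(\Psi_n)\cdot A_n/N.$$

By (2.2), $\nu(F)\cdot\delta\ge0$, and $E$ is not stable.

Conversely, let $E$ be balanced, with a saturated subsheaf $F$ such that $\nu(F)\cdot\delta=0$. Then $\sigma^r\nu(F)=\nu(F)$. So the classes $\sigma^{-n}c_1(F\otimes L_n)$ lie in a finite set, and the boundedness theorem applies to $F\otimes L_n$ as well. After increasing $k$, we can take the first $f$ sections of each frame in $F\otimes L_n$. The matrices (2.6) are then block triangular. This completes the classification.

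**Theorem 1.** *For every discrete Painlevé equation and every $N\ge2$, the gauge classes of strictly confining couplings (1.2) are in bijection with the equivalence classes of balanced vector bundles of rank $N$ on $X$. The coupling of a bundle is given by (2.6), with the frames of Lemma 1. It is irreducible if and only if the bundle is stable.*

The construction of Section 2 determines the bundle from $M_{-\rho},\dots,M_\rho$ alone, and $\rho$ depends only on the equation, on $N$ and on the bound for the degree. Thus, once the gauge is discounted, no free function of $n$ survives confinement.

## 4. Constructing third order systems: the Riccati case

We now take $N=2$. We call the Painlevé equation *generic* if two conditions hold:

- the only fixed curves are the components of $D$;
- no line bundle $L$ with $L\cdot\alpha\ne0$ is trivial on $D$.

Both hold for very general values of the parameters in Sakai's families. Put $U=X\setminus D$.

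We need a standard observation on sections over $D$ (compare [16, II.12]). Let $g\ne0$ be a section of $L|_D$. Let $D'$ be a maximal subdivisor on which $g$ vanishes, and put $D''=D-D'$. Then $g$ is a section of $L(-D')|_{D''}$ with finitely many zeros. Its zero scheme has length $(L-D')\cdot D''\ge0$.

If $D'\ne0$, then $D''\in\delta^\perp$ is not an integer multiple of $\delta$, so $D'\cdot D''=-D''^2\ge2$. This leaves two possibilities.

**Lemma 2.** *Either $g$ is not a zero divisor and its zero scheme has length $L\cdot\delta$, or $L\cdot D''\ge-D''^2\ge2$ for some divisor $D''$ with $0<D''<D$.*

In [3] the cyclic singularities were left unconstrained. Let us see which bundles are added when we do the same. They must be semistable by Section 3. We show that for a generic equation all semistable bundles of rank two occur.

Only an unbalanced $E$ needs attention. After a twist it is an extension

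$$0\to L\to E\to I_P\to0,\qquad L\cdot\delta=0,\quad L\cdot\alpha\ne0,\tag{4.1}$$

where $I_P$ is the ideal of a finite subscheme $P$. Only the restriction to $U$ matters. We may therefore discard the part of $P$ on $D$ and change $L$ by components of $D$. Choose this change so that $L^2$ is maximal.

Then $L(kD)|_D$ has no sections, for any integer $k$. The first alternative of Lemma 2 would make it trivial, contrary to genericity. The second would give $(L+D'')^2>L^2$. Its Euler characteristic is zero, so its $H^1$ vanishes too. Hence all the maps

$$\operatorname{Ext}^1(I_P,L(kD))\to\operatorname{Ext}^1(I_P,L((k+1)D))$$

are isomorphisms. Their direct limit is the group of extensions over $U$.

The restriction of (4.1) to $U$ therefore extends, for every $k\in\mathbb Z$, to a bundle $E^{(k)}$ that is an extension of $I_P$ by $L(kD)$. These bundles have the same discriminant, and $E^{(k)}\subset E^{(k+1)}\subset E^{(k)}(D)$.

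Let $k_n$ be an integer nearest to $-L\cdot A_n/\mu$. Then $(L+k_nD)\cdot A_n$ is bounded. A rank one subsheaf of $E^{(k_n)}$ injects into $L(k_nD)$ or into $I_P$, so Lemma 1 provides bounded frames $\Psi_n$ of the bundles $E^{(k_n)}$. By (2.2), $k_{n+1}-k_n$ is bounded. Thus (2.6) has bounded degree, and it is a confining coupling with bundle equivalent to $E$.

**Theorem 2.** *For a generic discrete Painlevé equation, the confining Riccati couplings, up to loose gauge, are in bijection with the equivalence classes of semistable bundles of rank two on $X$.*

*For any equation and any $N$, the bundle of a confining coupling is semistable. If it is stable, the coupling is loosely gauge equivalent to a strictly confining one.*

How many irreducible couplings are there? Let $C$ be the exceptional curve of the last blow-up at time $0$, so that $C^2=-1$ and $C\cdot\delta=1$. Choose a set $P$ of $k\ge1$ distinct points outside $C\cup D$, that is, $k$ particular solutions of the Painlevé equation. Consider extensions

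$$0\to\mathcal O\to E\to I_P(C)\to0.\tag{4.2}$$

Since $H^1(\mathcal O(-C))=H^2(\mathcal O(-C))=0$, the extension group is $\mathbb C^k$, with one coordinate for each point. By Serre's criterion [15, §5.1], $E$ is locally free when all these coordinates are nonzero.

These bundles are stable. A line bundle $L\subset E$ violating stability would have $L\cdot\delta\ge1$. It cannot map nontrivially to $\mathcal O$, so it injects into $I_P(C)$. Then $C-L$ is the class of an effective divisor through $P$ whose product with $\delta$ is zero. Such a divisor is supported on $D$, which is a contradiction.

Because $H^0(I_P(C))=0$, the bundle has a unique section up to a factor. So $E$ determines $P$, and it determines the extension class up to a factor. We have $2k+(k-1)=3k-1$ parameters. We must still check that they are not removed by equivalence.

By Lemma 2, $\mathcal O_D(jD-C)$ has no sections for any $j$. In particular $H^1(\mathcal O_D(-C))$ is one-dimensional. The restriction map

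$$\operatorname{Ext}^1(I_P(C),\mathcal O)\to H^1(\mathcal O_D(-C))$$

is onto, since the next group in the exact sequence is $\operatorname{Ext}^2(I_P(C),K_X)=H^0(I_P(C))^*=0$. Discard the extensions in its kernel. All the remaining bundles restrict on $D$ to the same nonsplit extension

$$0\to\mathcal O_D\to W\to\mathcal O_D(C)\to0.$$

We claim that

$$\operatorname{Hom}(W,W(jD))=0\qquad(j\ge1).\tag{4.3}$$

Every divisor in $|jD|$ is supported on $D$, so $h^0(jD)=1$ for $j\ge0$. Riemann–Roch gives $h^1(jD)=0$, and therefore $\mathcal O_D(jD)$ has no sections for $j\ge1$. A map $\phi:W\to W(jD)$ thus has zero trace and zero determinant. In local bases adapted to the extension,

$$\phi=\begin{pmatrix}a&b\\ g&-a\end{pmatrix},\qquad a^2+bg=0,$$

where $g$ is a global section of $\mathcal O_D(jD+C)$.

If $g=0$, then $a$ is a global section of $\mathcal O_D(jD)$ and vanishes. Then $b$ is a global section of $\mathcal O_D(jD-C)$ and vanishes too.

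If $g\ne0$, the second alternative of Lemma 2 is excluded because $C\cdot D''\le1$. So $g$ is not a zero divisor, and it generates the maximal ideal at its only zero. As $a^2=-bg$, the function $a/g$ is regular. The first column of $\phi$, divided by $g$, then splits the extension $W$. This contradiction proves (4.3).

Let $E,E'$ belong to our family. An isomorphism between them over $U$ is a map $E\to E'(jD)$ for some $j\ge0$. By (4.3) we can lower $j$ to zero. The same holds for the inverse, so $E\cong E'$ on $X$.

If instead $E'\cong E\otimes L$ over $U$, comparison of determinants shows that $L^{\otimes2}$ is trivial on $U$. The group $\operatorname{Pic}U$ is finitely generated, so this leaves finitely many possibilities for $L|_U$. Theorem 1 now gives the following result.

**Theorem 3.** *For every generic discrete Painlevé equation and every $k\ge1$, the extensions (4.2) give a $(3k-1)$-parameter family of irreducible, strictly confining Riccati couplings. Each gauge class, and each loose gauge class, contains only finitely many members of the family.*

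Let us end with a coupling that can be checked directly. Take d-$\mathrm P_{\rm II}$, with general parameters, in the form

$$x_{n+1}+x_{n-1}=\frac{p_n}{x_n-1}+\frac{q_n}{x_n+1},\tag{4.4}$$

where $p_n+q_n$ is linear in $n$ and $p_n-q_n$ is constant. Couple it to

$$y_{n+1}=V_n-\frac1{y_n},\qquad V_n=\frac{a_n}{x_n-1}+\frac{b_n}{x_n+1},\qquad a_nb_n\ne0.\tag{4.5}$$

The coefficients are quadratic in $x_n$, so this lies outside the class studied in [3,4]. The matrix $M_n$ has determinant one and is singular only at the poles of $V_n$.

On the pattern $(x_{n-1},x_n,x_{n+1})=(1,\infty,-1)$, the values $x_{n\pm2}$ are finite. Equation (4.4) then gives

$$V_{n-1}=\frac{a_{n-1}}{p_{n-1}}x_n+O(1),\qquad V_n=\frac{a_n+b_n}{x_n}+O(x_n^{-2}),\qquad V_{n+1}=\frac{b_{n+1}}{q_{n+1}}x_n+O(1).$$

The only entry of $M_{n+1}M_nM_{n-1}$ that can diverge is $V_{n+1}V_nV_{n-1}-V_{n+1}-V_{n-1}$. Requiring it to be finite, on this pattern and on the opposite one, we get

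$$a_n+b_n=\frac{p_{n-1}}{a_{n-1}}+\frac{q_{n+1}}{b_{n+1}}=\frac{q_{n-1}}{b_{n-1}}+\frac{p_{n+1}}{a_{n+1}}.\tag{4.6}$$

Put $a_n=p_n/(w_n-c_n)$ and $b_n=q_n/(w_n+c_n)$. Then (4.6) becomes

$$c_{n+1}=c_{n-1},\qquad w_{n+1}+w_{n-1}=\frac{p_n}{w_n-c_n}+\frac{q_n}{w_n+c_n}.\tag{4.7}$$

When $c_0c_1\ne0$, this says that $w_n/c_n$ solves (4.4) with $p_n,q_n$ divided by $c_0c_1$. The coefficients thus obey a second d-$\mathrm P_{\rm II}$, in parallel with (1.1) and with the d-$\mathrm P_{\rm I}$ examples of [3].

The coupling is strictly confining. On a component of $D$, either all the $V_n$ are finite, or $V_n$ has a simple pole for one parity of $n$ and vanishes for the other. In the second case write (4.5) as $\psi_{n+1}+\psi_{n-1}=V_n\psi_n$, with $y_n=\psi_n/\psi_{n-1}$. Wherever $V_n$ vanishes, multiply $\psi_n$ by a local equation of the curve. The resulting recursion is regular and has determinant one.

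## 5. Degree growth of the coupled systems

Confinement is only a test, so we should compare it with degree growth. For generic $y_0$, the degree of $y_n$ in $(u_0,v_0)$ is $d_n=\deg_0M_{n,0}$. We let $n\to+\infty$.

For a confining coupling, $M_{n,0}=\Psi_n^{-1}\Psi_0$. By (2.4), $S(M_{n,0})$ differs from $S(\Psi_n^{-1})$ by a divisor with bounded coefficients and with support independent of $n$. The movable part of $S(\Psi_n^{-1})$ has class $\sigma^n\xi_n$, with $\xi_n$ in a finite set, and its fixed part has degree $O(n)$. Using (2.2), (2.5) and $H_0\cdot\delta=4$, we obtain

$$d_n=\frac{2|\alpha^2|}{Nr^2}\,s_n\,n^2+O(n),\qquad s_n=S(\Psi_n^{-1})\cdot\delta.\tag{5.1}$$

The integer $s_n$ is bounded. It counts, with multiplicities, the singularities in progress at time $n$.

For an arbitrary coupling, (2.2) and (2.4) give $d_n=O(n^3)$. Suppose that a movable curve $Z$ first becomes singular at a large time $j$ and is not confined. It is then a component of $S(M_{n,0})$ for all $n>j+\rho$. By (i) and (2.2), $Z\cdot H_0\ge\text{const}\cdot j^2$ with a positive constant. If such times $j$ have positive lower density, $d_n$ is therefore of exact order $n^3$.

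Equation (4.7) raises one more question. The constraints on the coefficients are nonlinear recursions, and their solutions might grow exponentially in the constants of integration. We show that this can be avoided for every family of stable bundles.

Let $\mathcal E$ be a torsion-free sheaf on $X\times\mathbb P^1$ whose fibres $E_t$ are stable bundles for all but countably many $t$. One obtains such a sheaf by letting the parameters of (4.2) depend rationally on $t$. The bound (3.2) depends on the bundle only through $\Delta$, so the same line bundles $L_n$ serve in Lemma 1 for all these $t$.

Let $p$ be the projection to $\mathbb P^1$. The direct image

$$p_*(\mathcal E\otimes L_n)=\bigoplus_i\mathcal O(e_i)$$

has bounded rank. We estimate the integers $e_i$.

The sheaf $\mathcal E$ embeds in a sum of copies of some line bundle $\mathcal O(aA_0)\boxtimes\mathcal O(b)$. Hence $e_i\le b$, independently of $n$.

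Every fibre $E_t$ is a quotient of a sum of copies of $\mathcal O(-a'A_0)$, with $a'$ independent of $t$. By increasing $k$ in Lemma 1 we arrange that $L_n\cdot\delta>a'\mu$. Serre duality then gives $H^2(E_t\otimes L_n)=0$ for every $t$. The sheaf $R^1p_*(\mathcal E\otimes L_n)$ is torsion, so

$$\sum_i(e_i+1)\ge\chi(X\times\mathbb P^1,\mathcal E\otimes L_n).$$

By Riemann–Roch, the right-hand side is a constant multiple of $L_n^2$ plus an affine function of $L_n$. We have $NL_n=\sigma^n\xi_n'-c_1(E_t)$ with $\xi_n'$ in a finite set. By (2.2), both $L_n^2$ and the coordinates of $L_n$ are $O(n^2)$. It follows that $e_i\ge-\beta_n$ for all $i$, with $\beta_n=O(n^2)$.

We can therefore build $\Psi_n$ from global sections of $\mathcal E\otimes(L_n\boxtimes\mathcal O(\beta_n))$. On a general line $\{x\}\times\mathbb P^1$ their determinant has $O(n^2)$ zeros. By Cramer's rule, $\Psi_{n+1}^{-1}\Psi_n$ and $\Psi_n^{-1}\Psi_0$ have degree $O(n^2)$ in $t$. We collect these results.

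**Theorem 4.** *A confining coupling has degree growth given by (5.1), hence at most quadratic. A coupling with unconfined singularities starting at a set of times of positive lower density has cubic growth.*

*For a family $\mathcal E$ of stable bundles as above, there are matrices $M_n$, rational in $t$, that give the coupling of $E_t$ for all but countably many $t$ and for which $M_n$ and $M_{n,0}$ have degree $O(n^2)$ in $t$.*

## 6. Conclusion

We have replaced the case-by-case solution of confinement constraints in the discrete Gambier approach by a single classification. Strictly confining projective couplings to a discrete Painlevé equation correspond to balanced bundles on its surface of initial conditions, and the irreducible ones correspond to stable bundles. For Riccati couplings to a generic equation, confinement of the movable singularities alone gives exactly the semistable bundles. The resulting third order systems can have any number of essential parameters, and their degree growth is at most quadratic.

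Two questions are not settled here. When anticonfined patterns are allowed and either $N\ge3$ or the equation is not generic, we have not determined which unbalanced semistable bundles occur. We also have no formula for the smallest degree in which a given bundle can be written as a coupling.
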